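\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aff}{\mathfrak{g}}
\newcommand{\fin}{\bar{\mathfrak{g}}}
\newcommand{\hb}{\bar{\mathfrak{h}}}
\newcommand{\ph}{\mathfrak{s}}
\newcommand{\walg}{\mathscr{W}}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\lead}{lt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The affine Brylinski filtration and Weyl group invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Affine Lie algebras, Brylinski filtration, $\mathscr{W}$-algebras, Coxeter elements}

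\begin{abstract}
The dominant weight spaces of the basic representation of a simply-laced affine Lie algebra have a basis of monomials in the modes of a $\walg$-algebra, and this basis is compatible with the affine Brylinski filtration. Govindarajan, Sharma and Viswanath proved this using the representation theory of the Drinfeld--Sokolov reduction. We give a short direct proof. In the principal realization the filtration is by polynomial degree, and to top order the modes act as multiplication by explicit polynomials. These are algebraically independent because a Coxeter element has a regular eigenvector.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fin$ be a simple Lie algebra of type $A$, $D$ or $E$, and let $\aff$ be its untwisted affinization. Lusztig's $t$-analog of a dominant weight multiplicity of $\fin$ is the Poincar\'e polynomial of the Brylinski--Kostant filtration on the weight space \cite{Bry,Bro}. Slofstra \cite{Slo} proved the corresponding statement for $\aff$, with a filtration defined by the principal Heisenberg subalgebra.

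Let $Z$ be the sum of the dominant weight spaces of the basic representation $L(\Lambda_0)$ of $\aff$. Govindarajan, Sharma and Viswanath showed that ordered monomials in the modes of the $\walg$-algebra of $\fin$ give a basis of $Z$ adapted to Slofstra's filtration. They treated type $A$ in \cite{GSV1} and all simply-laced types in \cite{GSV2}. Both proofs first show that $Z$ is an irreducible Verma module of $\walg$. In \cite{GSV1} this rests on the representation theory of $\walg_{1+\infty}$ \cite{FKRW}. In \cite{GSV2} it rests on the Drinfeld--Sokolov functor, Arakawa's character formula \cite{Ara}, the Kac--Kazhdan criterion, Wakimoto modules and the Miura map. Both papers also take as input the Hilbert--Poincar\'e series of $\gr Z$, which comes from Slofstra's theorem and Cherednik's Macdonald--Mehta identity \cite{Vis}.

In this article we prove the basis theorem, in all simply-laced types and for every choice of generators of $\walg$, without any of these tools. In the principal realization, $L(\Lambda_0)$ is a polynomial ring and the Brylinski filtration is the filtration by degree. We compute the top-degree parts of the proposed basis vectors, and one Jacobian shows that they are linearly independent. A dimension count then gives the basis property and the compatibility with the filtration at the same time. Apart from the constructions needed to state the theorem, we use only the dimensions of the weight spaces and textbook facts about Weyl groups. The Hilbert--Poincar\'e series of $\gr Z$ becomes a corollary.

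The closest precedent for the method is the work of Liu, Yang and Zhang \cite{LYZ} on the $\walg$-constraints of Bakalov and Milanov \cite{BM}. To show that those constraints have a unique solution up to a scalar, they also pass to the leading terms of the generators and evaluate the Jacobian at a Coxeter eigenvector. That the leading terms can be taken to be basic Weyl group invariants is known (see \cite[Theorem 2.2]{LYZ}). We prove what we need of this, using elements of $\walg$ found by I.~Frenkel \cite{Fre}. Expanding invariant polynomials along a loop to obtain independent functions is familiar from the invariant theory of truncated current algebras \cite{RT}.

Section~\ref{sec:prelim} fixes notation, states the basis theorem (Theorem~\ref{thm:main}) and reduces it to a statement about top-degree parts (Theorem~\ref{thm:key}). Section~\ref{sec:lead} computes the Jacobian, and Section~\ref{sec:modes} completes the proof. Section~\ref{sec:fock} is a supplement that the main proof does not use. It shows that the same Jacobian gives a direct proof of the irreducibility results of \cite{GSV2}.

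\section{Notation and preliminaries}\label{sec:prelim}

\subsection{}
Let $\hb$ be a Cartan subalgebra of $\fin$, of dimension $\ell$. Let $\Delta\supset\Delta_+$ be the roots and the positive roots, $Q$ the root lattice and $W$ the Weyl group. We normalize the invariant form by $(\alpha|\alpha)=2$ for $\alpha\in\Delta$, and use it to identify $\hb$ with $\hb^*$ and to define gradients. A vector of $\hb$ is \emph{regular} if it is orthogonal to no root. Let $d_1\le\dots\le d_\ell$ be the degrees of $W$, let $\sigma\in W$ be a Coxeter element, and let $h$ be its order. For $s\in\frac1h\ZZ$ put
\[
\hb_s=\{a\in\hb:\ \sigma a=e^{-2\pi i s}a\}.
\]
The space $\hb_s$ is dual to $\hb_{-s}$ and orthogonal to the other eigenspaces. We use the following classical facts \cite[\S\S3.9, 3.13, 3.16--3.19]{Hum}.
\begin{itemize}
\item[(W1)] We have $2\le d_p\le h$ and $\sum_p(d_p-1)=|\Delta_+|$.
\item[(W2)] Every $W$-alternating polynomial on $\hb$ is divisible by $\prod_{\alpha\in\Delta_+}\alpha$.
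\item[(W3)] We have $\hb_0=0$, and $\hb_{1/h}$ contains a regular vector.
\end{itemize}

\subsection{}
Let $e_0,\dots,e_\ell$ be the Chevalley generators of the positive part $\mathfrak n^+$ of $\aff$. Let $K$ be the canonical central element and $\delta$ the null root, which has height $h$. The positive part of the principal Heisenberg subalgebra is $\ph^+=\{x\in\mathfrak n^+:[x,\sum_i e_i]\in\C K\}$. The \emph{Brylinski filtration} of a subspace $U\subset L(\Lambda_0)$ is
\[
F^dU=\{v\in U:\ x^{d+1}v=0\text{ for all }x\in\ph^+\}.
\]
The space of $\hb$-invariants of $L(\Lambda_0)$ is $Z=\bigoplus_{n\ge0}Z_n$, where $Z_n=L(\Lambda_0)_{\Lambda_0-n\delta}$. By \cite[\S12.13]{Kac},
\begin{equation}\label{eq:dim}
\sum_{n\ge0}(\dim Z_n)\,q^n=\prod_{n\ge1}(1-q^n)^{-\ell}.
\end{equation}

\subsection{}
The Heisenberg vertex algebra $\pi_1$ of $\hb$ is, as a vector space, the polynomial ring $S(\hb\otimes t^{-1}\C[t^{-1}])$. The variable $a_{-n}=a\otimes t^{-n}$ has conformal weight $n$. The \emph{degree} of an element of a polynomial ring will always mean its ordinary degree, each variable counting as $1$.

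Let $V_Q=\pi_1\otimes\C_\varepsilon[Q]$ be the lattice vertex algebra, with vacuum $\vac$ and fields $Y(w,z)=\sum_n w_{(n)}z^{-n-1}$. Its subspace of conformal weight $1$ is identified with $\fin$. Here $a\in\hb$ corresponds to $a_{-1}\vac$, and the $e^\alpha$ $(\alpha\in\Delta)$ are root vectors. By the definition of the lattice vertex operators,
\begin{equation}\label{eq:ope}
Y(e^\alpha,z)\,e^{-\alpha}=(e^\alpha|e^{-\alpha})\,z^{-2}\exp\Big(\sum_{n\ge1}\alpha_{-n}\frac{z^n}{n}\Big)\vac .
\end{equation}
The Lie algebra $\fin$ acts on $V_Q$ by the derivations $X_{(0)}$, and the $\walg$-algebra is the subalgebra of invariants
\[
\walg=\{w\in V_Q:\ X_{(0)}w=0\text{ for all }X\in\fin\}\subset\pi_1 .
\]
Its elements are fixed by all inner automorphisms, and hence by the natural action of $W$ on $\pi_1$.

\begin{theorem}[Feigin--Frenkel \cite{FF}; see also \cite{FKRW}]\label{thm:ff}
The vertex algebra $\walg$ has free generators $\omega^1,\dots,\omega^\ell$ of conformal weights $d_1,\dots,d_\ell$.
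\end{theorem}

We fix any such generators. We shall use only that $\walg$ is spanned by the vectors $\omega^{p_1}_{(-n_1)}\cdots\omega^{p_r}_{(-n_r)}\vac$ with all $n_j\ge1$.

\subsection{}
Lift $\sigma$ to an inner automorphism of $V_Q$. The \emph{principal realization} of $L(\Lambda_0)$ is a $\sigma$-twisted $V_Q$-module $M_\sigma$. For $w\in V_Q$ of conformal weight $d$, we write its field on $M_\sigma$ as
\[
Y_\sigma(w,z)=\sum_k w_k(\sigma)\,z^{-k-d}.
\]
The sum is over $k\in\ZZ$ if $w\in\walg$, and over $k\in s+\ZZ$ if $w\in\hb_s$. We recall the standard description of this module; see \cite{KKLW}, \cite[Chapter 14]{Kac} and \cite[Section 3]{BM}. The formula in (P3) is written out in full in \cite[Section 2]{LYZ}.
\begin{itemize}
\item[(P1)] $M_\sigma$ is the polynomial ring $S\big(\bigoplus_{s>0}\hb_{-s}t^{-s}\big)$, and the highest weight vector is $v_{\Lambda_0}=1$. Let $s>0$. For $a\in\hb_{-s}$, the mode $a_{-s}(\sigma)$ is multiplication by $at^{-s}$. For $b\in\hb_s$, the mode $b_s(\sigma)$ is the derivation $at^{-s'}\mapsto s\,\delta_{s,s'}(a|b)$. These derivations span the image of $\ph^+$.
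\item[(P2)] Give $at^{-s}$ \emph{energy} $s$. A vector of weight $\Lambda_0-\beta$ then has energy $\hgt(\beta)/h$, and $w_k(\sigma)$ lowers energy by $k$. Each element of the subalgebra $\hb$ of $\aff$ acts as a scalar plus $X_0(\sigma)$, for some $\sigma$-fixed $X\in\fin\subset V_Q$.
\item[(P3)] (Wick's formula.) The field of $a^1_{-n_1-1}\cdots a^r_{-n_r-1}\vac\in\pi_1$ is
\[
{:}\prod_{j=1}^r\frac{1}{n_j!}\,\partial_z^{n_j}Y_\sigma(a^j,z){:}
\]
plus a $\C[z^{-1}]$-linear combination of such products with fewer factors.
\end{itemize}

\subsection{}
We can now state the basis theorem, which is \cite[Theorem 2.2]{GSV2}.

\begin{theorem}\label{thm:main}
Let $\aff$ be a simply-laced affine Lie algebra, and let $d,n\ge0$. Consider the vectors
\begin{equation}\label{eq:pbw}
\omega^{p_1}_{k_1}(\sigma)\,\omega^{p_2}_{k_2}(\sigma)\cdots\omega^{p_r}_{k_r}(\sigma)\,v_{\Lambda_0},
\end{equation}
where $r\ge0$, $\ \ell\ge p_1\ge\dots\ge p_r\ge1$, all $k_j\le-1$, and $k_j\le k_{j+1}$ whenever $p_j=p_{j+1}$. Those with $\sum_j d_{p_j}\le d$ and $\sum_j k_j=-n$ form a basis of $F^dZ_n$.
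\end{theorem}

We deduce it from the following description of the negative modes.

\begin{theorem}\label{thm:key}
There are polynomials $u_{p,n}\in M_\sigma$ $(1\le p\le\ell,\ n\ge1)$, with $u_{p,n}$ homogeneous of degree $d_p$, such that:
\begin{itemize}
\item[(a)] $\deg\big(\omega^p_{-n}(\sigma)f-u_{p,n}f\big)<d_p+\deg f$ for every nonzero $f\in M_\sigma$;
\item[(b)] the $u_{p,n}$ are algebraically independent.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:key}]
First, $F^dM_\sigma$ is the space of polynomials of degree at most $d$. Indeed, by (P1), the operators of $\ph^+$ are exactly the directional derivatives $\partial_x$, where $x$ has finitely many nonzero coordinates. Let $f$ have degree $m$ and top-degree part $f_m$. Then $\partial_x^{m+1}f=0$ for all $x$, while $\partial_x^mf=m!\,f_m(x)$ is nonzero for some $x$.

Next, for $\sigma$-fixed $X\in\fin$, the commutator formula gives
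\[
[X_0(\sigma),Y_\sigma(\omega^p,z)]=Y_\sigma(X_{(0)}\omega^p,z)=0 .
\]
By (P2), the operator $\omega^p_k(\sigma)$ therefore preserves $Z$. It maps $Z_n$ to $Z_{n-k}$, because $Z_n$ is the part of $Z$ of energy $n$. So the vectors \eqref{eq:pbw} with $\sum k_j=-n$ lie in $Z_n$. They are indexed by the partitions of $n$ into parts of $\ell$ colours, so by \eqref{eq:dim} there are $\dim Z_n$ of them.

Finally, by (a) and induction on $r$, the vector \eqref{eq:pbw} equals
\[
u_{p_1,-k_1}\cdots u_{p_r,-k_r}+\Big(\text{terms of degree less than }\sum_j d_{p_j}\Big).
\]
Different index sequences give different monomials in the $u_{p,n}$, and by (b) these monomials are linearly independent. Hence a nontrivial linear combination of the vectors \eqref{eq:pbw} is nonzero, and its degree is the largest value of $\sum d_{p_j}$ occurring in it. The vectors with $\sum k_j=-n$ thus form a basis of $Z_n$. An element of $Z_n$ has degree at most $d$ exactly when it involves only basis vectors with $\sum d_{p_j}\le d$.
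\end{proof}

\section{Leading terms in $\walg$}\label{sec:lead}

\subsection{Leading terms}
An element $w\in\pi_1$ of conformal weight $d$ has degree at most $d$, and its part of degree $d$ involves only the variables $a_{-1}$. Replacing each $a_{-1}$ by $a$ turns this part into a homogeneous polynomial $\lead(w)\in S^d(\hb)$, possibly zero. We view it as a function on $\hb$. Put
\[
P_p=\lead(\omega^p)\in S^{d_p}(\hb)^W .
\]

\begin{lemma}\label{lem:lt}
If $w\in\walg$ is homogeneous for the conformal weight, then $\lead(w)\in\C[P_1,\dots,P_\ell]$.
\end{lemma}

\begin{proof}
Let $w',w''\in\pi_1$ have conformal weights $d',d''$. Each mode of $w'$ is a sum of normally ordered products of at most $d'$ Heisenberg modes. So $w'_{(-n)}w''$ has degree at most $d'+d''$. Its conformal weight is $d'+d''+n-1$, and hence $\lead(w'_{(-n)}w'')=0$ for $n\ge2$. For $n=1$, only products of creation operators can reach degree $d'+d''$, and these products add up to multiplication by $w'$. Hence $\lead(w'_{(-1)}w'')=\lead(w')\lead(w'')$. Now apply these two rules to the spanning vectors given by Theorem~\ref{thm:ff}.
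\end{proof}

\subsection{The Jacobian}

\begin{prop}\label{prop:jac}
If $x\in\hb$ is regular, then $\nabla P_1(x),\dots,\nabla P_\ell(x)$ is a basis of $\hb$.
\end{prop}

\begin{proof}
The Jacobian determinant of $P_1,\dots,P_\ell$ is $W$-alternating and homogeneous of degree $\sum(d_p-1)$. By (W1) and (W2), it is a constant multiple of $\prod_{\alpha\in\Delta_+}\alpha$. It therefore suffices to find one point at which the gradients span $\hb$.

Let $\{X^j\}$ and $\{X_j\}$ be dual bases of $\fin$. For $m\ge3$, consider the element
\[
C_m=\sum_j X^j_{(1-m)}X_j
\]
of conformal weight $m$ (see \cite{Fre} and \cite[Example 2.2]{BM}). It lies in $\walg$, because the tensor $\sum X^j\otimes X_j$ is $\fin$-invariant and $\fin$ acts by derivations. Take $\{X^j\}$ to consist of a basis of $\hb$ and the $e^\alpha$. The terms coming from $\hb$ have degree $2<m$. By \eqref{eq:ope}, the term coming from $e^\alpha$ is the coefficient of $z^m$ in $\exp(\sum_n\alpha_{-n}z^n/n)\vac$. Thus
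\[
\lead(C_m)=\frac1{m!}\sum_{\alpha\in\Delta}\alpha^m .
\]
By Lemma~\ref{lem:lt} and the chain rule, the span of the $\nabla P_p(x)$ contains the vectors
\[
\sum_{\alpha\in\Delta}(\alpha|x)^{m-1}\,\alpha\qquad(m\ge3).
\]
Choose $x$ so that the numbers $(\alpha|x)$, $\alpha\in\Delta$, are distinct and nonzero. The Vandermonde matrix $\big((\alpha|x)^{m-1}\big)$, with $3\le m\le|\Delta|+2$, is then invertible. So the span contains every root, and equals $\hb$.
\end{proof}

\section{The modes of $\walg$ in the principal realization}\label{sec:modes}

In this section we prove Theorem~\ref{thm:key}.

\subsection{Top-degree parts}
Let $\mathcal L$ be the vector space of finite sums
\[
x(z)=\sum_{s>0}x_sz^s,\qquad s\in\tfrac1h\ZZ,\quad x_s\in\hb_s .
\]
We regard $M_\sigma$ as a ring of polynomial functions on $\mathcal L$, the variable $at^{-s}$ being the linear function $x\mapsto(a|x_s)$. Define
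\begin{equation}\label{eq:u}
u_{p,n}(x)=\text{the coefficient of $z^n$ in }P_p(x(z)).
\end{equation}
This is a homogeneous polynomial of degree $d_p$ in the $x_s$ with $s\le n$, so it belongs to $M_\sigma$.

Let $a\in\hb$. By (P1), the field $zY_\sigma(a,z)$ is multiplication by $(a|x(z))$, which raises degree by one, plus derivations, which lower it. By (P3), the series
\[
z^{d_p}Y_\sigma(\omega^p,z)=\sum_k\omega^p_k(\sigma)z^{-k}
\]
is the normally ordered polynomial $P_p$ in the fields $zY_\sigma(a,z)$, plus products with fewer than $d_p$ factors. It is therefore multiplication by $P_p(x(z))$, plus operators that raise degree by less than $d_p$. Taking the coefficient of $z^n$ proves part (a).

\subsection{Algebraic independence}
By (W3) there is a regular vector $v\in\hb_{1/h}$. Put $m_p=d_p-1$ and $b^p=\nabla P_p(v)$. By Proposition~\ref{prop:jac}, the $b^p$ form a basis of $\hb$. The map $\nabla P_p$ is $W$-equivariant and homogeneous of degree $m_p$, so
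\[
\sigma b^p=\nabla P_p(e^{-2\pi i/h}v)=e^{-2\pi i m_p/h}\,b^p .
\]
That is, $b^p\in\hb_{m_p/h}$.

We differentiate \eqref{eq:u} at the point $vz^{1/h}\in\mathcal L$. For $y\in\mathcal L$,
\[
\frac{d}{d\epsilon}\Big|_{\epsilon=0}P_p\big(vz^{1/h}+\epsilon\,y(z)\big)=z^{m_p/h}\,\big(b^p\,\big|\,y(z)\big).
\]
By (W1), we have $n-m_p/h>0$ for all $n\ge1$. So the differential of $u_{p,n}$ at this point is $y\mapsto(b^p|y_{n-m_p/h})$, which is the variable
\[
b^p\,t^{\,m_p/h-n}\in\bigoplus_{s>0}\hb_{-s}t^{-s}.
\]
These variables are linearly independent, since the $b^p$ are independent and each $p$ occurs at most once with a given power of $t$. Polynomials whose differentials at one point are linearly independent are algebraically independent. This proves part (b), and completes the proofs of Theorems~\ref{thm:key} and~\ref{thm:main}. \qed

\begin{remark}
The proof identifies $\gr Z\subset\gr M_\sigma=M_\sigma$ with the polynomial subring generated by the $u_{p,n}$. In particular,
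\[
\sum_{n,d\ge0}\dim\big(F^dZ_n/F^{d-1}Z_n\big)\,t^dq^n=\prod_{p=1}^{\ell}\prod_{n\ge1}(1-t^{d_p}q^n)^{-1}.
\]
Together with \cite[Theorem 2.2]{Slo}, this recovers the product formula of \cite{Vis} for Lusztig's $t$-analogs of the multiplicities $\dim Z_n$.
\end{remark}

\section{Fock modules as $\walg$-modules}\label{sec:fock}

\subsection{}
The proof above bypasses the irreducibility results \cite[Theorems 2.3 and 2.4]{GSV2}. As they are of interest in themselves, we derive them from Proposition~\ref{prop:jac}. The argument is in the spirit of the irreducibility theorems for orbifolds \cite{DM}.

For $\lambda\in\hb$, let $\pi_{1,\lambda}$ be the irreducible highest weight $\pi_1$-module on which $a_0$ acts as $(a|\lambda)$ for all $a\in\hb$. A \emph{Verma module} of $\walg$ is the universal module generated by a vector that is killed by the positive modes and has prescribed eigenvalues, its highest weight, under the zero modes. It is spanned by ordered monomials of the form \eqref{eq:pbw} applied to that vector (see \cite[\S5.1]{Ara} and \cite{GSV1}).

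\begin{theorem}\label{thm:fock}
Suppose that $(\lambda|\alpha)\notin\ZZ$ for all $\alpha\in\Delta$. Then $\pi_{1,\lambda}$ is an irreducible $\walg$-module, and it is isomorphic to the Verma module with the same highest weight.
\end{theorem}

\begin{proof}
Let $N$ be a $\walg$-submodule. It is graded, since $\walg$ contains the conformal vector of $\pi_1$. Fix $\xi\in N$ and an element $\varphi$ of the graded dual of $\pi_{1,\lambda}$ that vanishes on $N$. For $w\in\pi_1$, let $\Phi(w)$ be the value at $z=1$ of the Laurent polynomial $\varphi(Y(w,z)\xi)$. Then $\Phi$ vanishes on $\walg$.

Fix $p$ and put $d=d_p$. Let $y_1,\dots,y_d$ be formal variables, and put $z_j=1+y_j$ and $D=\prod_{i<j}(y_i-y_j)^2=\prod_{i<j}(z_i-z_j)^2$. Define a linear map $G$ on the zero weight space of $\fin^{\otimes d}$ by
\[
G(X_1\otimes\dots\otimes X_d)=\Phi\big(D\cdot Y(X_1,y_1)\cdots Y(X_d,y_d)\vac\big).
\]
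Here each $X_j$ is either a root vector $e^{\beta_j}$, or an element of $\hb$, in which case we put $\beta_j=0$; and $\sum\beta_j=0$.

For $a\in\hb$ write $a^+(y)=\sum_{n\ge0}a_{-n-1}y^n$. Move the annihilation operators in the product of fields to the right. Each pair of fields contributes a pole of order at most two. So the argument of $\Phi$ is a $\C[y_1,\dots,y_d]$-linear combination of series
\[
\prod_{j\in I}X_j^+(y_j)\,\exp\Big(\sum_j\int_0^{y_j}\beta_j^+(y)\,dy\Big)\vac,\qquad I\subset\{j:\beta_j=0\}.
\]
The map $w\mapsto Y(w,1)$ replaces $a^+(y)$ by $Y(a,1+y)$ and takes the normally ordered product. The contributions of the lower limits of integration cancel, because $\sum\beta_j=0$. The series above thus becomes
\[
\prod_jz_j^{(\lambda|\beta_j)}\ {:}\prod_{j\in I}Y(X_j,z_j)\,\exp\Big(-\sum_j\sum_{n\ne0}(\beta_j)_n\frac{z_j^{-n}}{n}\Big){:}\,.
\]
Only finitely many terms of the normally ordered product survive between $\varphi$ and $\xi$. Hence
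\begin{equation}\label{eq:mono}
G(X_1\otimes\dots\otimes X_d)\in\prod_jz_j^{(\lambda|\beta_j)}\;\C[z_1^{\pm1},\dots,z_d^{\pm1}]\subset\C[[y_1,\dots,y_d]].
\end{equation}
If all the $X_j$ lie in $\hb$, then Wick's theorem gives
\begin{equation}\label{eq:cartan}
G(X_1\otimes\dots\otimes X_d)=D\cdot\varphi\big(Y(X_1,z_1)\cdots Y(X_d,z_d)\xi\big),
\end{equation}
because the contractions depend only on the differences $y_i-y_j=z_i-z_j$.

By Chevalley's restriction theorem, $P_p$ extends to an invariant polynomial on $\fin$. Let $T\in\fin^{\otimes d}$ be the corresponding symmetric invariant tensor. Its component $T_0\in\hb^{\otimes d}$ satisfies $(T_0|x^{\otimes d})=P_p(x)$ for $x\in\hb$. Since $T$ is invariant and $\Phi$ vanishes on $\walg$, we have $G(T)=0$. The series $\prod_jz_j^{c_j}$ $(c\in\C^d)$ are linearly independent, being joint eigenvectors of the operators $z_j\partial_{y_j}$ with distinct eigenvalues. By \eqref{eq:mono} and the hypothesis on $\lambda$, every term of $G(T-T_0)$ has a non-integral exponent, whereas $G(T_0)$ has only integral exponents. Therefore $G(T_0)=0$.

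Apply \eqref{eq:cartan} to $T_0$, cancel $D$ in the field $\C((z_1))\cdots((z_d))$, and take the coefficient of $z_1^{-n-1}z_2^{-1}\cdots z_d^{-1}$. Zero modes act through $\lambda$, so we get $\varphi(a_n\xi)=0$ for $a=\nabla P_p(\lambda)$ and all $n\in\ZZ$. As $\lambda$ is regular, these vectors $a$ span $\hb$ by Proposition~\ref{prop:jac}. Since $\varphi$ and $\xi$ were arbitrary, $N$ is stable under all Heisenberg modes. Hence $N=0$ or $N=\pi_{1,\lambda}$.

The canonical map from the Verma module to $\pi_{1,\lambda}$ is therefore onto. It is an isomorphism, because the number of ordered monomials with $\sum k_j=-n$ equals the dimension of the corresponding graded piece of $\pi_{1,\lambda}$.
\end{proof}

\subsection{}
Let $\bar\rho$ be the Weyl vector of $\fin$. Conjugating $\sigma$ to $\exp(2\pi i\operatorname{ad}\bar\rho/h)$ identifies $Z$ with $\pi_{1,\bar\rho/h}$ as a $\walg$-module \cite[Sections 6 and 7]{GSV1}. We have $0<|(\bar\rho|\alpha)|<h$ for all roots $\alpha$, so Theorem~\ref{thm:fock} shows that $Z$ is an irreducible Verma module of $\walg$.

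In \cite{GSV2} the highest weight of $\pi_{1,\lambda}$ is labelled by the central character $\gamma_{\lambda-\bar\rho}$ of $\fin$. That label refers to the identification of $\walg$ with a Drinfeld--Sokolov reduction, which we neither use nor reprove.

\begin{thebibliography}{99}

\bibitem{Ara} T.~Arakawa, \emph{Representation theory of $\mathscr W$-algebras}, Invent. Math. \textbf{169} (2007), 219--320.

\bibitem{BM} B.~Bakalov and T.~Milanov, \emph{$\mathcal W$-constraints for the total descendant potential of a simple singularity}, Compos. Math. \textbf{149} (2013), 840--888; arXiv:1203.3414.

\bibitem{Bro} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. \textbf{113} (1993), 1--20.

\bibitem{Bry} R.~K.~Brylinski, \emph{Limits of weight spaces, Lusztig's $q$-analogs, and fiberings of adjoint orbits}, J. Amer. Math. Soc. \textbf{2} (1989), 517--533.

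\bibitem{DM} C.~Dong and G.~Mason, \emph{On quantum Galois theory}, Duke Math. J. \textbf{86} (1997), 305--321.

\bibitem{FF} B.~Feigin and E.~Frenkel, \emph{Integrals of motion and quantum groups}, Lecture Notes in Math. \textbf{1620}, Springer, 1996, 349--418.

\bibitem{FKRW} E.~Frenkel, V.~Kac, A.~Radul and W.~Wang, \emph{$\mathcal W_{1+\infty}$ and $\mathcal W(\mathfrak{gl}_N)$ with central charge $N$}, Comm. Math. Phys. \textbf{170} (1995), 337--357.

\bibitem{Fre} I.~B.~Frenkel, \emph{Representations of Kac--Moody algebras and dual resonance models}, Lectures in Appl. Math. \textbf{21}, Amer. Math. Soc., 1985, 325--353.

\bibitem{GSV1} S.~Govindarajan, S.~S.~Sharma and S.~Viswanath, \emph{The Brylinski filtration for affine Kac--Moody algebras and representations of $\mathcal W$-algebras}, arXiv:1912.13353.

\bibitem{GSV2} S.~Govindarajan, S.~S.~Sharma and S.~Viswanath, \emph{The affine Brylinski filtration and $\mathscr W$-algebras}, arXiv:2508.10365.

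\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{KKLW} V.~G.~Kac, D.~A.~Kazhdan, J.~Lepowsky and R.~L.~Wilson, \emph{Realization of the basic representations of the Euclidean Lie algebras}, Adv. Math. \textbf{42} (1981), 83--112.

\bibitem{LYZ} S.-Q.~Liu, D.~Yang and Y.~Zhang, \emph{Uniqueness theorem of $\mathcal W$-constraints for simple singularities}, Lett. Math. Phys. \textbf{103} (2013), 1329--1345; arXiv:1305.2593.

\bibitem{RT} M.~Ra\"{\i}s and P.~Tauvel, \emph{Indice et polyn\^omes invariants pour certaines alg\`ebres de Lie}, J. Reine Angew. Math. \textbf{425} (1992), 123--140.

\bibitem{Slo} W.~Slofstra, \emph{A Brylinski filtration for affine Kac--Moody algebras}, Adv. Math. \textbf{229} (2012), 968--983; arXiv:1012.2095.

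\bibitem{Vis} S.~Viswanath, \emph{Kostka--Foulkes polynomials for symmetrizable Kac--Moody algebras}, S\'em. Lothar. Combin. \textbf{58} (2008), Art. B58f.

\end{thebibliography}

\end{document}
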